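\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\calE}{\mathcal E}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\frakC}{\mathfrak C}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Shortest Pfaffian sum formulas for the symplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

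\begin{abstract}
Ikeda and Matsumura expressed each equivariant Schubert class of the Grassmannian of isotropic $(n-k)$-planes in $\CC^{2n}$ as a sum of up to $2^{\binom{n-k}{2}}$ multi Schur-Pfaffians. We prove that $2^kk!$ Pfaffians suffice, for every $n$, if the entries are linear combinations of special Schubert classes over the field of equivariant parameters, and that this bound is optimal. For formulas valid for all $n$ at once, we obtain polynomially many Pfaffians with polynomial coefficients when $k$ is fixed. With invariant rational coefficients we determine the least number of terms for every class up to a factor depending only on $k$, and for $k=1$ we determine it exactly. We also give a sharp bound for arbitrary signed permutations.
\end{abstract}

\maketitle

\section{Introduction}

A Giambelli formula writes a Schubert class in terms of the special Schubert classes. On the ordinary Grassmannian one determinant is enough. On the Lagrangian Grassmannian one Pfaffian is enough, as was shown by Pragacz \cite{Pr}, and equivariantly by Kazarian \cite{Ka} and Ikeda \cite{Ik}. For the other symplectic Grassmannians, Buch, Kresch, and Tamvakis \cite{BKT} found a raising operator formula. Its equivariant version, conjectured by Wilson, was proved by Ikeda and Matsumura \cite{IM} in the form of a \emph{sum} of Pfaffians. The sum runs over all subsets of a set whose size can be quadratic in the rank.

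In this paper we ask how many Pfaffians are needed. We construct much shorter sums, and we prove lower bounds which hold for Pfaffians of any size. The constructions start from an alternating formula of Tamvakis \cite{T1}, whose individual terms are not classes on the Grassmannian, and bring its terms down to the Grassmannian by interpolation. For the lower bounds we regard Pfaffians as pure spinors and measure the distances between them.

\subsection{Symplectic Grassmannian and its Schubert classes}
Fix $k\geq1$ throughout, and put
\[
N=2^kk!.
\]
For $n>k$, let $SG_n^k$ be the variety of isotropic subspaces of dimension $n-k$ in the symplectic space $\CC^{2n}$. Let $T$ be a maximal torus of $Sp_{2n}(\CC)$, with $H_T^*(pt)=\ZZ[t_1,\dots,t_n]$. We follow the conventions of \cite{IM}. The Schubert varieties $\Omega_\lambda$ are indexed by the set $\calP_n^{(k)}$ of $k$-strict partitions inside the $(n-k)\times(n+k)$ rectangle, or by the signed permutations
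\[
w_\lambda=v_1\cdots v_k\,|\,\overline{\zeta_1}\cdots\overline{\zeta_s}\,u_1\cdots u_{n-k-s},
\]
where the positive integers $v_i$ and $u_i$ increase and the $\zeta_i$ decrease. The correspondence is $\lambda_i=\zeta_i+k$ for $i\le s$ and $\lambda_{s+i}=\#\{j\mid v_j>u_i\}$. Put
\[
\chi=(\zeta_1-1,\dots,\zeta_s-1,-u_1,\dots,-u_{n-k-s}),\qquad
D(\lambda)=\{(i,j)\mid i<j,\ \chi_i+\chi_j<0\}.
\]

\subsection{The Pfaffian sum formula}
The class $[\Omega_\lambda]_T$ is represented, for all $n$ at once, by the double Schubert polynomial $\frakC_\lambda:=\frakC_{w_\lambda}(z,t;x)$ of \cite{IMN}. For $\kappa,l\ge0$ the double theta polynomials are given by
\[
\sum_{r}{}_\kappa\vt_r^{(l)}\xi^{-r}
=\prod_{i\geq1}\frac{1+x_i\xi^{-1}}{1-x_i\xi^{-1}}
\prod_{i=1}^{\kappa}(1+z_i\xi^{-1})\prod_{i=1}^l(1-t_i\xi^{-1}).
\]
For the upper index $-l$, the last product is replaced by $\prod_{i\le l}(1+t_i\xi^{-1})^{-1}$. We omit $\kappa$ when $\kappa=k$, and we write $\vt_r=\vt_r^{(0)}$. On $SG_n^k$, each $\vt_r$ is a $\ZZ[t]$-linear combination of $1$ and the special Schubert classes. The main theorem of \cite{IM} is the identity
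\begin{equation}\label{eq:IM}
\frakC_\lambda=\sum_{I\subset D(\lambda)}
\Pf\left[\vt^{(\chi_1)}_{\lambda_1+a_1^I}\cdots\vt^{(\chi_{n-k})}_{\lambda_{n-k}+a^I_{n-k}}\right],
\end{equation}
where $a_i^I=\#\{j\mid(i,j)\in I\}-\#\{j\mid(j,i)\in I\}$ and $\Pf$ is Kazarian's multi Schur-Pfaffian (see \S\ref{sec:Pf}). Some terms may vanish or coincide.

\begin{definition}\label{def:Pf}
Let $\Lambda$ be a subring of a field containing $\QQ(t,z_1,\dots,z_k)$. A \emph{Pfaffian over $\Lambda$} is an element
\[
\Pf[f_1,\dots,f_m]:=\sum_{r_1,\dots,r_m}f_{1,r_1}\cdots f_{m,r_m}\Pf[\vt_{r_1}\cdots\vt_{r_m}],
\]
where $m\ge1$ and $f_i=\sum_rf_{i,r}\xi^r\in\Lambda((\xi^{-1}))$. We call the $f_i$ its \emph{rows}.
\end{definition}

The sum is finite for degree reasons. It is a single multi Schur-Pfaffian, whose $i$-th entry is $\sum_rf_{i,r}\vt_r$. For example, the entry $\vt_r^{(l)}$ with $l\geq0$ corresponds to the row $\xi^r\prod_{i\le l}(1-t_i\xi^{-1})$, and every term of \eqref{eq:IM} is a Pfaffian over $\ZZ[t]$. A factor in $\Lambda$ can be absorbed into a row.

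\subsection{Main results}
Put $v_0=0$. We call $\lambda$ \emph{sparse} if, for each $j=1,\dots,k$, there are at least $8N$ indices $i$ such that $v_{j-1}<\zeta_i<v_j$ and $\zeta_i-1,\dots,\zeta_i-k$ all occur among $u_1,u_2,\dots$. Sparse partitions clearly exist for every $k$.

\begin{theorem}\label{thm:bounded}
Let $\lambda\in\calP_n^{(k)}$. In $H_T^*(SG_n^k)\otimes_{H_T^*(pt)}\QQ(t_1,\dots,t_n)$, the class $[\Omega_\lambda]_T$ is a sum of at most $2^kk!$ Pfaffians over $\QQ(t_1,\dots,t_n)$. If $\lambda$ is sparse and $n\geq\max(v_k,\zeta_1)+2k$, then it is not a sum of fewer.
\end{theorem}

The formula behind this theorem is \eqref{eq:bounded}. Its coefficients depend on $n$. We next consider identities for $\frakC_\lambda$ itself, which, like \eqref{eq:IM}, hold on all the $SG_n^k$ simultaneously. Their length is governed by the number
\[
\rho(\lambda)=k+\#\{(i,j)\in D(\lambda)\mid \chi_i+\chi_j=-2,\ \lambda_j>0\}.
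\]
The pairs counted here are disjoint, so $\rho(\lambda)\le k+\ell(\lambda)/2$, where $\ell(\lambda)$ is the number of nonzero parts. Let
\[
p_j=e_j(z_1^2,\dots,z_k^2),\qquad K=\QQ(t,p_1,\dots,p_k),\qquad L=\QQ(t,z_1,\dots,z_k).
\]
Up to sign, the $p_j$ are the even Chern classes of $\mathcal V^\perp/\mathcal V$, where $\mathcal V$ is the tautological bundle. We denote by $r_\Lambda(\lambda)$ the least number of Pfaffians over $\Lambda$ whose sum is $\frakC_\lambda$.

\begin{theorem}\label{thm:stable}
Let $\lambda$ be any $k$-strict partition and let $\rho=\rho(\lambda)$.
\begin{enumerate}
\item[(a)] We have $r_{\QQ[t]}(\lambda)\le(2k\rho)^k$.
\item[(b)] We have $\rho-2N+3\le r_K(\lambda)\le kN\rho$.
\item[(c)] If $k=1$, then $r_{\QQ[t]}(\lambda)=r_K(\lambda)=\rho$.
\end{enumerate}
\end{theorem}

Since $r_K(\lambda)\ge1$, part (b) determines $r_K(\lambda)$ for every $\lambda$ up to a factor depending only on $k$. It also shows that the dependence on $n$ in Theorem \ref{thm:bounded} cannot be removed. For $k\geq2$, the growth of $r_{\QQ[t]}(\lambda)$ lies between $\rho$ and $\rho^k$, and we do not determine it.

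The Pfaffians that we construct have $s+k$ rows if the classes $p_j$ are admitted as coefficients. Eliminating the $p_j$ in Theorems \ref{thm:bounded} and \ref{thm:stable}(a),(c) keeps the number of Pfaffians, but enlarges each of them to $O(n^{k+1})$ rows for fixed $k$.

\subsection{Beyond Grassmannians}
Ikeda and Matsumura asked how far Pfaffian sum formulas extend to other signed permutations \cite[\S1.5]{IM}. In that setting the entries ${}_\kappa\vt_r^{(l)}$ have varying $\kappa$, so the $z_j$ belong to the coefficients. Every signed permutation with no descent after position $k$ is uniquely of the form $w_\lambda\pi$, where $\pi$ is in the group $W_k$ of signed permutations of $1,\dots,k$.

\begin{theorem}\label{thm:all}
Let $w=w_\lambda\pi$, and let $N(\pi)$ be the number of $\sigma\in W_k$ with $\sigma\geq\pi$ in the Bruhat order. Then $\frakC_w$ is a sum of $N(\pi)$ Pfaffians over $L$. If $\lambda$ is sparse, then it is not a sum of fewer Pfaffians over any extension field of $L$.
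\end{theorem}

\subsection{Related results}
The non-equivariant form of \eqref{eq:IM} appears in \cite{BKT2}. Formula \eqref{eq:IM} was reproved with raising operators by Tamvakis and Wilson \cite{TW}. It was extended to $K$-theory by Hudson, Ikeda, Matsumura, and Naruse \cite{HIMN}, and to larger families of signed permutations by Anderson and Fulton \cite{AF2} and Tamvakis \cite{T2}. When written with Pfaffians, these formulas are again sums over subsets of a set of pairs.

The closest earlier result is Tamvakis's expression of a theta polynomial as an alternating sum over $W_k$ \cite{T1}, which we recall in Proposition \ref{prop:alt}. It has $2^kk!$ terms, and the upper bound in Theorem \ref{thm:all} follows at once from that proposition. Its terms depend on the individual Chern roots $z_j$ and have poles in them. What is new here is the passage to Pfaffians in the special classes of $SG_n^k$, the role of $\rho(\lambda)$, and all the lower bounds.

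Several of our techniques are adapted from algebraic complexity theory. These are multiplication by evaluation and interpolation, the substitution method for bounding tensor rank (see \cite{BCS} for both), and Valiant's idea of encoding a polynomial in a determinant \cite{V}.

\subsection{Organization}
Section \ref{sec:DSP} recalls the double Schubert polynomials. Section \ref{sec:Pf} develops the properties of multi Schur-Pfaffians that we need. Section \ref{sec:alt} treats the alternating formula and the distances between its terms. Theorems \ref{thm:bounded} and \ref{thm:stable} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:all} in Section \ref{sec:beyond}. Section \ref{sec:ex} contains examples.

\section{Double Schubert polynomials of type $C$}\label{sec:DSP}

The facts in this section are taken from \cite{IMN} and \cite[\S\S2, 3, 5]{IM}. Let $Q_r={}_0\vt_r^{(0)}$ and $\Gamma=\ZZ[Q_1,Q_2,\dots]$. The Schur $Q$-functions form a basis of $\Gamma$. The infinite hyperoctahedral group has two commuting actions on $\Gamma[z,t]$, with divided difference operators $\partial_i$ and $\delta_i$. We have $\partial_i\frakC_w=\frakC_{ws_i}$ if $ws_i<w$, and $\delta_i\frakC_w=\frakC_{s_iw}$ if $s_iw<w$.

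We let $W_k=\langle s_0,\dots,s_{k-1}\rangle$ act through the action that defines the $\partial_i$. Thus $s_i$ exchanges $z_i$ and $z_{i+1}$ for $i\geq1$, while $s_0$ sends $z_1$ to $-z_1$ and $Q_r(x)$ to $Q_r(z_1,x)$. The group $W_k$ fixes the $t_i$ and the $\vt_r$. It acts semilinearly on $\Gamma\otimes L$, and it is the Galois group of $L/K$. For its longest element $w_0$ we have
\begin{equation}\label{eq:w0}
\partial_{w_0}f=\sum_{\sigma\in W_k}\sigma\left(\frac f{\Delta(z)}\right),\qquad
\Delta(z)=\prod_{j=1}^k(-2z_j)\prod_{i<j\le k}(z_j^2-z_i^2).
\end{equation}

The ring $\calR=\ZZ[t][\vt_1,\vt_2,\dots]$ contains the $\frakC_\lambda$ and the $p_j$. It maps onto $H_T^*(SG_n^k)$, and $\frakC_\lambda$ maps to $[\Omega_\lambda]_T$. A class is determined by its restrictions to the $T$-fixed points. The restriction to the fixed point $v_1\cdots v_k|\overline{\zeta_1}\cdots\overline{\zeta_s}\cdots$ is the substitution
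\begin{equation}\label{eq:loc}
(z_1,\dots,z_k)\mapsto(t_{v_1},\dots,t_{v_k}),\qquad
x\mapsto(t_{\zeta_1},\dots,t_{\zeta_s},0,0,\dots).
\end{equation}

\section{Multi Schur-Pfaffians and pure spinors}\label{sec:Pf}

\subsection{Clifford operators}
For sequences $c^{(i)}_r$ that vanish for $r<0$, put
\[
\Pf[c^{(i)}_ac^{(j)}_b]=c_a^{(i)}c_b^{(j)}+2\sum_{r\geq1}(-1)^rc^{(i)}_{a+r}c^{(j)}_{b-r}.
\]
The multi Schur-Pfaffian $\Pf[c^{(1)}_{r_1}\cdots c^{(m)}_{r_m}]$ is the Pfaffian of the skew-symmetric matrix with entries $\Pf[c_{r_i}^{(i)}c_{r_j}^{(j)}]$ for $i<j$. If $m$ is odd, the matrix is bordered by the last column $(c^{(i)}_{r_i})_i$. Equivalently, one applies the raising operator $\prod_{i<j}(1-R_{ij})/(1+R_{ij})$ to $c^{(1)}_{r_1}\cdots c^{(m)}_{r_m}$ \cite[\S7.2]{IM}.

Jing's vertex operators \cite{J} are linear operators $\phi_r$ of degree $r\in\ZZ$ on $\Gamma\otimes\QQ$ such that
\[
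\phi_{r_1}\cdots\phi_{r_m}1=\Pf[Q_{r_1}\cdots Q_{r_m}],\qquad
\phi_a\phi_b+\phi_b\phi_a=2(-1)^a\delta_{a,-b}.
\]
Let $\FF$ be a field of characteristic zero. For $f=\sum f_r\xi^r\in\FF((\xi^{-1}))$, the operator $\phi(f)=\sum f_r\phi_r$ is defined on $\Gamma\otimes\FF$, and
\begin{equation}\label{eq:Cl}
\phi(f)\phi(g)+\phi(g)\phi(f)=2(f,g),\qquad (f,g):=[\xi^0]\,f(\xi)g(-\xi).
\end{equation}
Let $P=\prod_{j\le k}(1+z_j\xi^{-1})$. Since $\vt_r=\sum_ie_i(z_1,\dots,z_k)Q_{r-i}$, multilinearity gives
\begin{equation}\label{eq:Pfphi}
\Pf[f_1,\dots,f_m]=\phi(Pf_1)\cdots\phi(Pf_m)1.
\end{equation}

For $d\geq0$, let $\Gamma_d\subset\Gamma\otimes\FF$ be the span of the $Q$-functions $\phi_{r_1}\cdots\phi_{r_m}1$ with $d\geq r_1>\dots>r_m>0$. It is stable under $\phi_r$ for $r\le d$ and is killed by $\phi_r$ for $r<-d$. It is therefore a module over the Clifford algebra of the $(2d+1)$-dimensional quadratic space
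\[
V_d=\{f\mid\deg f\le d\}/\{f\mid\deg f<-d\}.
\]
This module has dimension $2^d$ and is a spin module. In each argument below we take $d$ at least as large as the degrees of all the rows involved.

When $\FF=L$, we let $\sigma\in W_k$ act on series, and on $V_d$, by $f^\sigma=P\,\sigma(f/P)$, where $\sigma$ is applied to the coefficients. As $\sigma$ fixes the $\vt_r$, we have $\sigma\Pf[f_1,\dots,f_m]=\Pf[\sigma f_1,\dots,\sigma f_m]$. Hence \eqref{eq:Pfphi} gives
\begin{equation}\label{eq:semi}
\sigma(\phi(f)\Phi)=\phi(f^\sigma)\,\sigma\Phi\qquad(\Phi\in\Gamma\otimes L).
\end{equation}

\subsection{Pure spinors}
For $0\ne\Phi\in\Gamma_d$, the space $\Ann\Phi=\{f\in V_d\mid\phi(f)\Phi=0\}$ is isotropic by \eqref{eq:Cl}. One calls $\Phi$ \emph{pure} if $\dim\Ann\Phi=d$. We use the classical fact \cite{Ch} that if $\Phi$ is pure, then every element of $\Gamma_d$ killed by $\Ann\Phi$ is a multiple of $\Phi$. For pure $\Phi$ and $\Phi'$, put
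\[
\dist(\Phi,\Phi')=d-\dim(\Ann\Phi\cap\Ann\Phi').
\]
This function satisfies the triangle inequality. It is unchanged by field extensions and, when $\FF=L$, by the action of $W_k$.

\begin{lemma}\label{lem:step}
If $\Phi$ is pure and $\phi(f)\Phi\neq0$ for some $f\in V_d$, then $\phi(f)\Phi$ is pure and $\dist(\Phi,\phi(f)\Phi)\le1$. In particular, every nonzero Pfaffian is pure.
\end{lemma}

\begin{proof}
The element $\phi(f)\Phi$ is killed by $\Ann\Phi\cap f^\perp$. If this is all of $\Ann\Phi$, we are done. Otherwise it has dimension $d-1$, and there is $g\in\Ann\Phi$ such that $f+g$ is isotropic. Then $f+g\notin\Ann\Phi$, and $f+g$ kills $\phi(f)\Phi=\phi(f+g)\Phi$. The last assertion follows because $1$ is pure.
\end{proof}

\begin{lemma}\label{lem:near}
Let $\Phi,\Phi_1,\dots,\Phi_m$ be pure, and suppose that $\Phi$ is in the span of the $\Phi_i$. Then $\dist(\Phi,\Phi_i)\le2(m-1)$ for some $i$.
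\end{lemma}

\begin{proof}
We use induction on $m$. If $\Phi$ is a multiple of $\Phi_m$, there is nothing to prove. Otherwise some $f\in\Ann\Phi_m$ does not kill $\Phi$. Then $\phi(f)\Phi$ is in the span of the nonzero $\phi(f)\Phi_i$ with $i<m$, so it is at distance at most $2(m-2)$ from one of them. Now apply Lemma \ref{lem:step} twice.
\end{proof}

\subsection{Factorial $Q$-functions}\label{ssec:fac}
For a sequence $a=(a_1,a_2,\dots)$ in $\FF$, put
\[
b_0=1,\qquad b_e=\xi\prod_{i<e}(\xi-a_i),\qquad b_{-e}=\prod_{i\le e}(\xi+a_i)^{-1}\qquad(e>0).
\]
Then $b_e$ is monic of degree $e$, and $\xi b_e\in b_{e+1}+\FF b_e$ for all $e\in\ZZ$. For $e,e'>0$ we have
\[
(b_e,b_{e'})=0,\qquad
(b_e,b_{-e'})=(-1)^{e'}[\xi^{-1}]\frac{\prod_{i<e}(\xi-a_i)}{\prod_{i\le e'}(\xi-a_i)}=(-1)^e\delta_{e,e'}.
\]
For a set $\calE=\{e_1>\dots>e_m\}$ of positive integers, let
\[
Q_\calE(a)=\phi(b_{e_1})\cdots\phi(b_{e_m})1.
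\]
This is Ivanov's factorial $Q$-function (see \cite[\S4]{IM}). The polynomials $b_1,\dots,b_d$ span the same space as $\xi,\dots,\xi^d$, so the $Q_\calE(a)$ with $\calE\subset[1,d]$ form a basis of $\Gamma_d$. By \eqref{eq:Cl} and a dimension count,
\begin{equation}\label{eq:Ann}
\Ann Q_\calE(a)=\langle b_e\mid e\in\calE\rangle\oplus\langle b_{-e}\mid e\in[1,d]\setminus\calE\rangle.
\end{equation}

\subsection{Elimination of the classes $p_j$}

\begin{lemma}\label{lem:absorb}
Let $\Lambda$ be $\QQ[t]$ or $\QQ(t_1,\dots,t_n)$. Every Pfaffian over $\Lambda[p_1,\dots,p_k]$ is a Pfaffian over $\Lambda$.
\end{lemma}

\begin{proof}
Write $\psi(f)=\phi(Pf)$ and $p_0=1$. We have $P(\xi)P(-\xi)=\sum_{j=0}^k(-1)^jp_j\xi^{-2j}$. Hence the anticommutator of $\psi(\xi^a)$ and $\psi(\xi^b)$ is $2(-1)^{b+j}p_j$ if $a+b=2j$ with $0\le j\le k$, and is zero otherwise.

Let $f$ be a row of the given Pfaffian. By \eqref{eq:Pfphi}, it suffices to show that $\psi(f)$ agrees on $\Gamma_d$ with a product of operators $\psi(g)$, where $g\in\Lambda[\xi^{\pm1}]$. We may discard the terms of $f$ of degree less than $-d$. Then $f=\sum_{\mu\in\mathcal M}\mu f_\mu$, where $\mathcal M$ is a finite set of monomials in $p_1,\dots,p_k$ closed under taking divisors, and the $f_\mu\in\Lambda[\xi^{\pm1}]$ have exponents in $[-d,d]$.

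Choose even integers $d_\mu>d+2k$, any two of which differ by more than $2k$, and put
\[
\alpha_\mu=\psi(\xi^{d_\mu}),\qquad
\beta_{\mu,j}=\tfrac12(-1)^j\psi(\xi^{2j-d_\mu})\quad(0\le j\le k).
\]
The $\alpha_\mu$ have square zero and anticommute with each other and with all $\psi(f_\nu)$. The $\beta_{\mu,j}$ kill $\Gamma_d$ and satisfy $\beta_{\mu,j}\alpha_\nu+\alpha_\nu\beta_{\mu,j}=\delta_{\mu,\nu}p_j$. So on expressions $\alpha_{\mu_1}\cdots\alpha_{\mu_i}\Phi$ with $\Phi\in\Gamma_d$, the operator $\beta_{\mu,j}$ acts as $p_j\,\partial/\partial\alpha_\mu$.

For each $\mu\ne1$, choose a factorization $\mu=p_j\nu$ with $j\geq1$, and put $D_\mu=\beta_{\mu,0}-\beta_{\nu,j}$. For $\Phi\in\Gamma_d$, consider
\begin{equation}\label{eq:gadget}
\prod_\mu(\beta_{\mu,0}\alpha_\mu)\prod_{\mu\neq1}D_\mu\prod_\mu\bigl(\alpha_\mu+\psi(f_\mu)\bigr)\,\Phi,
\end{equation}
with the products taken in a fixed order. The first product fixes $\Gamma_d$ and kills every expression that still contains an $\alpha$. Thus a term of the last product contributes only if it contains exactly one factor $\psi(f_\mu)$.

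It follows that \eqref{eq:gadget} equals $\sum_\mu m_\mu\psi(f_\mu)\Phi$, where the $m_\mu$ are the signed maximal minors of the matrix expressing the $D_\mu$ in terms of the $\partial/\partial\alpha_\nu$. The vector $(m_\mu)$ lies in the kernel of this matrix, so $m_\mu=\mu\,m_1$. The minor $m_1$ is $\pm1$ by triangularity. Therefore \eqref{eq:gadget} equals $\pm\psi(f)\Phi$, with a sign independent of $\Phi$.
\end{proof}

\section{The alternating formula}\label{sec:alt}

\subsection{The Pfaffian $\Psi$}
Fix $\lambda$, and let $Y=\{v_1,\dots,v_k,\zeta_1,\dots,\zeta_s\}$. For $\eta\in Y$, put
\[
\kappa(\eta)=\#\{j\mid v_j<\eta\},\qquad e(\eta)=\eta+\kappa(\eta),
\]
and let $\calE=e(Y)$. Let $a$ be the sequence obtained from $(t_1,t_2,\dots)$ by inserting $-z_j$ immediately before $t_{v_j}$, for each $j$. In the notation of \S\ref{ssec:fac},
\begin{equation}\label{eq:row}
b_{e(\eta)}=\xi\prod_{i<\eta}(\xi-t_i)\prod_{j\le\kappa(\eta)}(\xi+z_j).
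\end{equation}
We put $\Psi=Q_\calE(a)$. This is the multi Schur-Pfaffian with entries ${}_{\kappa(\eta)}\vt_{e(\eta)}^{(\eta-1)}$, in decreasing order of $\eta$.

The next proposition is due to Tamvakis \cite{T1}. Its first assertion is also a case of the vexillary formula of Anderson and Fulton \cite{AF}, and its form as a factorial $Q$-function goes back to Naruse (see \cite[\S1.6]{IM}). We include a derivation from \cite{IM}.

\begin{proposition}\label{prop:alt}
We have $\frakC_{w_\lambda w_0}=\Psi$ and $\displaystyle\frakC_\lambda=\sum_{\sigma\in W_k}\sigma\bigl(\Psi/\Delta(z)\bigr)$.
\end{proposition}

\begin{proof}
The second assertion follows from the first by \eqref{eq:w0}. The element $w_\lambda w_0$ is obtained from $w_\lambda$ by barring $v_1,\dots,v_k$. If $v_j=j$ for all $j$ and $Y=[1,n]$, the first assertion is the formula of \cite[\S8.2]{IM} for the longest element with descent set $\{0,1,\dots,k\}$. Every other choice of the $v$'s and $\zeta$'s inside $[1,n]$ is reached from this one by the following three moves. Each move multiplies $w_\lambda w_0$ on the left by some $s_i$ and lowers its length, so we need to check that $\delta_i$ carries the old $\Psi$ to the new one.

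(1) If $i\geq1$, $i+1\in Y$ and $i\notin Y$, replace $i+1$ by $i$. The operator $\delta_i$ removes the factor $\xi-t_i$ from $b_{e(i+1)}$, and the other polynomials \eqref{eq:row} are symmetric in $t_i,t_{i+1}$.

(2) If $i=v_j$ and $i+1$ is one of the $\zeta$'s, exchange their roles. Put $b=b_{e(i)}$. The operator $\delta_i$ turns $b_{e(i+1)}$ into $(\xi+z_j)b$. Since $\phi(b)^2=0$, this may be replaced by $(\xi-t_i)b$, as required.

(3) If $\zeta_s=1$, delete it. By \cite[\S5.2]{IM}, $\delta_0$ changes the last entry ${}_0\vt_1^{(0)}$ into ${}_0\vt_0^{(-1)}$, and a last entry of degree zero can be deleted.
\end{proof}

A \emph{run} of a set of integers is a maximal subset of consecutive integers. We cut each run of $Y$ immediately after every $v_j$ in it, and call the pieces \emph{strings}. The function $\kappa$ is constant on each string, and $e$ maps the strings bijectively onto the runs of $\calE$.

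A string inside $[1,v_k]$ ends either at some $v_j$, or at some $\zeta_i$ with $\zeta_i+1=u_j<v_k$. The latter condition says that $\chi_i+\chi_{s+j}=-2$ and $\lambda_{s+j}>0$. Two negative entries of $\chi$ have sum at most $-3$. Hence
\begin{equation}\label{eq:rho}
\rho(\lambda)\text{ is the number of strings contained in }[1,v_k].
\end{equation}

\subsection{Distances between the conjugates of $\Psi$}

\begin{lemma}\label{lem:tau}
Let $\tau\in W_k$ be the sign change of $z_k$. Then $\dist(\Psi,\tau\Psi)$ equals $2\rho(\lambda)-1$ or $2\rho(\lambda)$.
\end{lemma}

\begin{proof}
Put $z=z_k$ and $c=e(v_k)$. Then $a_c=-z$, and no other $a_i$ involves $z$. We have $f^\tau=\frac{\xi+z}{\xi-z}\tau(f)$. If $e>c$, then $b_e$ has the factor $\xi+z$, and if $e\le-c$, it has the factor $(\xi-z)^{-1}$. In both cases $b_e^\tau=b_e$. For $-c<e\le c$, the series $b_e$ does not involve $z$, so
\[
b_e^\tau=b_e+\frac{2z}{\xi-z}\,b_e.
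\]
Let $I$ be the union of $\calE\cap[1,c]$ and $\{-e\mid e\in[1,c]\setminus\calE\}$, and let $U=\langle b_e\mid e\in I\rangle$. Note that $c\in I$ and $-c\notin I$. By \eqref{eq:semi} and \eqref{eq:Ann}, $\dist(\Psi,\tau\Psi)$ is the rank of the map
\[
U\longrightarrow V_d/\Ann\Psi,\qquad f\longmapsto h=f/(\xi-z).
\]

Since $(\xi-z)b_{-c}=b_{1-c}$, multiplication by $\xi-z$ maps $\langle b_{-c},\dots,b_{c-1}\rangle$ bijectively onto $\langle b_{1-c},\dots,b_c\rangle$. So $h$ lies in the first of these spaces, and $h\in\Ann\Psi$ if and only if $h\in U$. The kernel of our map is thus isomorphic to $\{h\in U\mid\xi h\in U\}$. As $\xi b_e\in b_{e+1}+Lb_e$, this space is spanned by the $b_e$ with $e,e+1\in I$.

The rank is therefore the number of runs of $I$. By \eqref{eq:rho}, the set $\calE\cap[1,c]$ has $\rho(\lambda)$ runs. It contains $c$, so its complement in $[1,c]$ has $\rho(\lambda)-1$ or $\rho(\lambda)$ runs. Since $0\notin I$, the lemma follows.
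\end{proof}

\begin{lemma}\label{lem:far}
If $\lambda$ is sparse, then $\dist(\sigma\Psi,\sigma'\Psi)\geq8N$ for all $\sigma\neq\sigma'$ in $W_k$.
\end{lemma}

\begin{proof}
We may assume that $\sigma'=1$. Put $q_\kappa=\prod_{\kappa<j\le k}(\xi+z_j)$. Since $\sigma\neq1$, there is $\kappa\in[0,k-1]$ with $\sigma q_\kappa\ne q_\kappa$. Then $q_\kappa/\sigma q_\kappa-1$ has degree $-i$ for some $1\le i\le k$.

By sparseness, there are at least $8N$ numbers $e=e(\eta)$ such that $\kappa(\eta)=\kappa$ and $e-i$ is a positive integer outside $\calE$. For each of them, \eqref{eq:row} gives $b_e^\sigma=b_e\,q_\kappa/\sigma q_\kappa$. So the element $b_e^\sigma-b_e$ of $\Ann\sigma\Psi+\Ann\Psi$ has degree $e-i$. These degrees are distinct, and by \eqref{eq:Ann} none of them is the degree of an element of $\Ann\Psi$. Hence these elements are linearly independent modulo $\Ann\Psi$.
\end{proof}

\begin{proposition}\label{prop:rank}
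Let $\lambda$ be sparse, let $\FF$ be a field containing $\QQ(z_1,\dots,z_k)$ and the variables $t_i$ that occur in $\Psi$, and let $\Sigma\subset W_k$. If $\gamma_\sigma\in\FF$ is nonzero for all $\sigma\in\Sigma$, then $\sum_{\sigma\in\Sigma}\gamma_\sigma\,\sigma\Psi$ is not a sum of fewer than $|\Sigma|$ pure spinors.
\end{proposition}

\begin{proof}
Suppose that it equals $\Phi_1+\dots+\Phi_r$ with $r<|\Sigma|$. For $\sigma\in\Sigma$, the spinor $\sigma\Psi$ lies in the span of the $\Phi_j$ and of the $\sigma'\Psi$ with $\sigma'\ne\sigma$. These are fewer than $2N$ pure spinors, so by Lemma \ref{lem:near} one of them is at distance less than $4N$ from $\sigma\Psi$. By Lemma \ref{lem:far} it is some $\Phi_j$, and by the triangle inequality different $\sigma$ give different $j$. Thus $r\geq|\Sigma|$, a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{A Pfaffian with parameters}
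Write $\rho=\rho(\lambda)$, and let $y=(y_1,\dots,y_k)$ be new variables. Put
\[
h_\kappa(\xi;y)=\prod_{j\le k}(\xi-y_j)\prod_{j\le\kappa}(\xi+y_j),\qquad
\Pi(\xi)=\prod_{j\le k}(\xi^2-z_j^2)\in\ZZ[p_1,\dots,p_k][\xi].
\]
For $\eta\in Y$, let $\eta^-$ be the least element of its string, and set $i=\eta-\eta^-$ and $\kappa=\kappa(\eta)$. Define
\[
f_\eta(y)=\xi^{k+1+i}\prod_{j<\eta^-}(\xi-t_j)\times
\begin{cases}
h_\kappa(\xi;y)/\Pi(\xi)&\text{if }i<k-\kappa,\\
\xi^{\kappa-k}&\text{if }i\geq k-\kappa.
\end{cases}
\]
Let $F(y)$ be the Pfaffian with the rows $f_\eta(y)$, in decreasing order of $\eta$. The rows have coefficients in $\ZZ[t,p,y]$, so $F(y)\in\calR[y]$.

A string inside $[1,v_k]$ gives at most $k$ rows that depend on $y$. The other strings have $\kappa=k$ and give none. By \eqref{eq:rho}, at most $k\rho$ rows depend on $y$, and each has degree at most two in each $y_j$. If $k=1$, exactly $\rho$ rows depend on $y$, and each has degree one.

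For $\sigma\in W_k$, we write $\sigma z=(\sigma z_1,\dots,\sigma z_k)$ and let $\sigma y$ be the same signed permutation of $y$. Put
\[
G(y)=\frac1{\Delta(y)}\sum_{\sigma\in W_k}\sgn(\sigma)F(\sigma y),\qquad \sgn(\sigma)=(-1)^{\ell(\sigma)}.
\]
This is a symmetric polynomial in $y_1^2,\dots,y_k^2$ with coefficients in $\calR\otimes\QQ$.

\begin{lemma}\label{lem:G}
We have $F(z)=\Psi$ and $G(z)=\frakC_\lambda$.
\end{lemma}

\begin{proof}
With $q_\kappa=\prod_{\kappa<j\le k}(\xi+z_j)$ we have $h_\kappa(\xi;z)/\Pi(\xi)=1/q_\kappa$. Hence $Pf_\eta(z)$ equals $b_{e(\eta^-)}\xi^i$ if $i<k-\kappa$, and equals $b_{e(\eta^-)}q_\kappa\xi^{i-k+\kappa}$ otherwise. In both cases it is $b_{e(\eta^-)}$ times a monic polynomial of degree $i$, and so is $b_{e(\eta)}$. The two families therefore differ by a unitriangular transformation. They consist of polynomials without constant term, so the corresponding operators anticommute and have square zero. By \eqref{eq:Pfphi}, $F(z)=\Psi$. Since $W_k$ fixes $\calR$, we get $\sigma\Psi=F(\sigma z)$, and Proposition \ref{prop:alt} gives $G(z)=\frakC_\lambda$.
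\end{proof}

We shall use Lagrange interpolation for symmetric polynomials (\textit{cf.} \cite{CL}). Let $c=(c_1,\dots,c_M)$ be elements of a field with distinct squares. For a $k$-subset $S\subset[1,M]$, write $c_S=(c_i)_{i\in S}$ and
\[
\epsilon_S(y;c)=\prod_{l\in[1,M]\setminus S}\frac{\prod_{j=1}^k(y_j^2-c_l^2)}{\prod_{i\in S}(c_i^2-c_l^2)}.
\]
Then $\epsilon_S(c_{S'};c)=\delta_{S,S'}$. The symmetric polynomials in $y_1^2,\dots,y_k^2$ of degree at most $M-k$ in each $y_j^2$ form a space of dimension $\binom Mk$, so the $\epsilon_S$ are a basis of it.

\subsection{Proof of Theorem \ref{thm:bounded}}
Put $\FF=\QQ(t_1,\dots,t_n)$ and $\epsilon_S=\epsilon_S(z;t_1,\dots,t_n)\in\FF[p]$. Define
\[
\mathbf y=\sum_S\epsilon_S\,t_S\in\FF[p]^k,\qquad
\gamma=\sum_S\frac{\epsilon_S}{\Delta(t_S)}\in\FF[p],
\]
where $S$ runs over the $k$-subsets of $[1,n]$. Consider a fixed point whose first $k$ letters form the set $S$. Under \eqref{eq:loc}, both $z$ and $\mathbf y$ become $t_S$, and $\gamma$ becomes $1/\Delta(t_S)$. By Lemma \ref{lem:G}, the identity
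\begin{equation}\label{eq:bounded}
[\Omega_\lambda]_T=\sum_{\sigma\in W_k}\sgn(\sigma)\,\gamma\,F(\sigma\mathbf y)
\end{equation}
holds at every fixed point, and hence holds. Each of its $N$ terms is a Pfaffian over $\FF[p]$, and so over $\FF$ by Lemma \ref{lem:absorb}.

Now let $\lambda$ be sparse, put $m=n-k$, and assume that $m\geq\max Y+k$. Suppose that $[\Omega_\lambda]_T=\Phi_1+\dots+\Phi_r$, where the $\Phi_j$ are Pfaffians over $\FF$. Substitute $z_j=t_{m+j}$ for all $j$ in $\frakC_\lambda$ and in these Pfaffians. The variables $t_{m+j}$ do not occur in $\Psi$, so for $\frakC_\lambda$ and the $\sigma\Psi$ this only renames the $z_j$. Since $\calE\subset[1,m]$, we have $\frakC_\lambda\in\Gamma_m$.

By \eqref{eq:loc}, the element $R=\frakC_\lambda-\sum_j\Phi_j$ of $\Gamma\otimes\FF$ vanishes at the $2^m$ points $x=(t_i)_{i\in Z}$, $Z\subset[1,m]$. We use \S\ref{ssec:fac} with the sequence $a'=(t_1,\dots,t_m,0,0,\dots)$, and write $b'_e$ for the corresponding series. At these $2^m$ points, the $Q_{\calE'}(a')$ with $\calE'\subset[1,m]$ give the Schubert basis of the Lagrangian Grassmannian of $\CC^{2m}$, and the other $Q_{\calE'}(a')$ vanish \cite{Ik,IMN}. So $R$ is a combination of the $Q_{\calE'}(a')$ with $\calE'\not\subset[1,m]$. For large $d$, the operator
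\[
X=\prod_{m<e\le d}\tfrac12(-1)^e\phi(b'_{-e})\phi(b'_e)
\]
therefore kills $R$, and it fixes $\Gamma_m$. Thus $\frakC_\lambda=\sum_jX\Phi_j$, and each $X\Phi_j$ is pure or zero. Propositions \ref{prop:alt} and \ref{prop:rank} give $r\geq N$. \qed

\subsection{The upper bounds in Theorem \ref{thm:stable}}
(a) Let $M=k\rho$. The degree of $F$ in each $y_j$ is at most $2M$, and that of $\Delta$ is $2k-1$. So $G$ has degree at most $M-k$ in each $y_j^2$. Interpolation at $c=(1,\dots,M)$ and Lemma \ref{lem:G} give
\begin{equation}\label{eq:stable}
\frakC_\lambda=\sum_{\substack{S\subset[1,M]\\ |S|=k}}\ \sum_{\sigma\in W_k}
\frac{\sgn(\sigma)\,\epsilon_S(z;c)}{\Delta(c_S)}\,F(\sigma c_S).
\end{equation}
There are $N\binom Mk\le(2k\rho)^k$ terms. Each is a Pfaffian over $\QQ[t,p]$, and so over $\QQ[t]$ by Lemma \ref{lem:absorb}.

(b) Choose a primitive element $\theta$ of $L/K$. Write $h_\kappa(\xi;z)=H_\kappa(\xi;\theta)$, where $H_\kappa\in K[\xi,\omega]$ has degree less than $N$ in $\omega$. Let $\widetilde F(\omega)$ be obtained from $F(y)$ by replacing each $h_\kappa(\xi;y)$ with $H_\kappa(\xi;\omega)$. Then $\widetilde F(\theta)=\Psi$, and $\widetilde F$ has degree at most $M'=(N-1)k\rho$. Let $l_0,\dots,l_{M'}$ be the Lagrange polynomials for the nodes $0,\dots,M'$, so that $\Psi=\sum_il_i(\theta)\widetilde F(i)$. Each $\widetilde F(i)$ is a Pfaffian over $K$, and is thus fixed by $W_k$. Proposition \ref{prop:alt} gives
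\[
\frakC_\lambda=\sum_{i=0}^{M'}\Tr_{L/K}\left(\frac{l_i(\theta)}{\Delta(z)}\right)\widetilde F(i),
\]
which has $M'+1\le kN\rho$ terms.

(c) Let $k=1$, so that $\deg F\le\rho$. If $\rho=2M$, the proof of \eqref{eq:stable} applies with this value of $M$ and gives $\rho$ terms. Suppose that $\rho=2M+1$, and let $F_\infty$ be the coefficient of $y^\rho$ in $F$. It is a single Pfaffian over $\QQ[t,p]$, obtained by taking the coefficient of $y$ in each row that depends on $y$. The polynomial $G(y)+F_\infty\prod_{l=1}^M(y^2-l^2)$ has degree less than $M$ in $y^2$ and agrees with $G$ at $1,\dots,M$. So $\frakC_\lambda$ is the sum of the $2M$ terms on the right of \eqref{eq:stable} and the term $-F_\infty\prod_{l=1}^M(p_1-l^2)$. In both cases Lemma \ref{lem:absorb} gives $r_{\QQ[t]}(\lambda)\le\rho$. \qed

\begin{remark}
For the Pfaffians in \eqref{eq:bounded} and \eqref{eq:stable} we can take $d=n+k$. For fixed $k$, their truncated rows have degree $O(n)$ in $p_1,\dots,p_k$. So \eqref{eq:gadget} replaces each of the $s+k$ rows by $O(n^k)$ rows. This gives the size stated in the introduction.
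\end{remark}

\subsection{The lower bounds in Theorem \ref{thm:stable}}
We work over $L$, and ``invariant'' means fixed by $W_k$.

\begin{lemma}\label{lem:descent}
Let $0\ne C\in\Gamma_d$ be a sum of at most $r$ invariant pure spinors. Then there is a product $X$ of at most $r-1$ operators $\phi(f)$, with each $f\in V_d$ invariant, such that $XC$ is pure.
\end{lemma}

\begin{proof}
If $C$ is pure, take $X=1$. Otherwise let $\Phi$ be one of the summands. Then $C$ is not a multiple of $\Phi$, so it is not killed by all of $\Ann\Phi$. By \eqref{eq:semi}, the space $\Ann\Phi$ is stable under $W_k$. By Galois descent it is spanned by invariant vectors. Hence some invariant $f$ kills $\Phi$ but not $C$. By Lemma \ref{lem:step}, $\phi(f)C$ is a sum of at most $r-1$ invariant pure spinors, and we conclude by induction.
\end{proof}

Let $r=r_K(\lambda)$. Pfaffians over $K$ are invariant, so the lemma applies to $C=\frakC_\lambda$. The operator $X$ commutes with $W_k$ by \eqref{eq:semi}. Put $\Psi'=X\Psi$. Then
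\begin{equation}\label{eq:XC}
XC=\sum_{\sigma\in W_k}\sigma\bigl(\Psi'/\Delta(z)\bigr).
\end{equation}
In particular $\Psi'\neq0$. By Lemmas \ref{lem:tau} and \ref{lem:step},
\begin{equation}\label{eq:ineq}
2\rho-1\le\dist(\Psi,\tau\Psi)\le\dist(\Psi',\tau\Psi')+2(r-1).
\end{equation}
By \eqref{eq:XC} and Lemma \ref{lem:near}, we have $\dist(XC,\sigma\Psi')\le2(N-1)$ for some $\sigma$. Since $XC$ is invariant, the same holds for every $\sigma$. Hence $\dist(\Psi',\tau\Psi')\le4(N-1)$. As $r$ is an integer, \eqref{eq:ineq} gives $r\geq\rho-2N+3$. This proves (b).

Finally let $k=1$, so that $XC=(\Psi'-\tau\Psi')/\Delta(z)$. If $\Psi'$ is a multiple of $XC$, then so is $\tau\Psi'$, and their distance is zero. Otherwise some $f\in\Ann XC$ does not kill $\Psi'$. Then $\phi(f)\Psi'=\phi(f)\tau\Psi'\neq0$, and Lemma \ref{lem:step} gives $\dist(\Psi',\tau\Psi')\le2$. In both cases \eqref{eq:ineq} yields $r\geq\rho$. Since $r_K(\lambda)\le r_{\QQ[t]}(\lambda)\le\rho$, this proves (c). \qed

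\section{Shortest Pfaffian sums beyond Grassmannians}\label{sec:beyond}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Put $\pi'=\pi^{-1}w_0$. Since $w_\lambda$ is the shortest element of $w_\lambda W_k$, Proposition \ref{prop:alt} gives
\[
\frakC_w=\partial_{\pi'}\frakC_{w_\lambda w_0}=\partial_{\pi'}\Psi.
\]
In the nil Hecke ring we have $\partial_{\pi'}=\sum_\sigma\gamma_\sigma\sigma$ with $\gamma_\sigma\in\QQ(z_1,\dots,z_k)$, and $\gamma_\sigma\neq0$ if and only if $\sigma\le\pi'$ \cite{Ku}. Inversion preserves the Bruhat order and multiplication by $w_0$ reverses it, so there are $N(\pi)$ such $\sigma$. Each $\gamma_\sigma\,\sigma\Psi$ is a Pfaffian over $L$, which proves the first assertion. The second follows from Lemma \ref{lem:step} and Proposition \ref{prop:rank}.
\end{proof}

\section{Examples: $k=1$}\label{sec:ex}

Let $\lambda=(5,3,2,1)$, so that $w_\lambda=5|\bar4\bar2\bar13$ and $\chi=(3,1,0,-3)$. This is the first example in \cite{IM}, where \eqref{eq:IM} has three nonzero terms. We have $\rho(\lambda)=2$, so two Pfaffians are necessary and sufficient. In this case the last two of the three terms can be combined by \eqref{eq:Cl}, which gives
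\[
\frakC_\lambda=\Pf[\vt_5^{(3)}\vt_3^{(1)}\vt_2^{(0)}\vt_1^{(-3)}]+\Pf[\vt_5^{(3)}\vt_4^{(0)}\vt_2^{(0)}].
\]

Next let $n=2m+1$ and $\lambda=(2m,2m-2,\dots,2,1^m)$. Then $v_1=n$, the $\zeta_i$ are the odd numbers less than $n$, and the $u_j$ are the even ones. Here $|D(\lambda)|=m^2$, so \eqref{eq:IM} is a sum over $2^{m^2}$ subsets. By Theorem \ref{thm:stable}(c), the shortest Pfaffian sum for $\frakC_\lambda$ over $\QQ[t]$ has exactly $m+1$ terms. By Theorem \ref{thm:bounded}, two Pfaffians over $\QQ(t_1,\dots,t_n)$ suffice on $SG_n^1$.

\end{document}
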